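\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\coarse}{\mathrm{coarse}}

\begin{document}

\title{Coarse Homotopy Groups of Cones via Distance Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This note gives a short proof of the theorem of Mitchener, Norouzizadeh and
  Schick that the coarse homotopy groups of the cone over a finite simplicial
  pair are the ordinary homotopy groups of the pair.

  We neither triangulate the cone nor use simplicial approximation. Instead,
  we replace each barycentric coordinate of a map by the distance to its zero
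  set. One formula then gives a Lipschitz homotopy which respects both the
  subcomplex and the base ray.
\end{abstract}

\section{Introduction and Preliminaries}

Our aim is an elementary proof that, for a finite simplicial complex $X$ with a
subcomplex $X_0$ and a vertex $x_0\in X_0$, forming cones of Lipschitz maps
defines an isomorphism
\[
  \Psi\colon \pi_n(X,X_0,x_0)\to \pi_n^{\coarse}(c(X),c(X_0),i_0).
\]
This is the main theorem of Mitchener, Norouzizadeh and Schick
\cite[Theorem 5.6]{MNS}. The case of spheres goes back to the thesis
\cite{Norouzizadeh}.

The proof in \cite{MNS} builds triangulations of the cones with finitely many
similarity types of simplices, and applies simplicial approximation to make a
coarse map Lipschitz. Three further homotopies make the map radial, and a
padding construction repairs the base ray. Weighill \cite{Weighill} has since
treated the coarse fundamental group of cones over non-positively curved
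manifolds by a lifting argument. Lange \cite{Lange} computes the absolute groups
for cones over all compact metric spaces, using simplicial approximation in a
mapping telescope of nerves. We do not reprove that generalization.

We view $c(X)$ as a union of coordinate orthants. A map into $c(X)$ is then a
list of non-negative functions, and only the zero sets of these functions decide
which subcones its values lie in. If each function is replaced by the distance
to its zero set, the map becomes Lipschitz and still respects all subcones. We
apply this to a homotopy which pushes the domain down to a fixed height. Only
properness and the parametrization of the base ray remain to be checked, and
each takes a few lines. We use the definitions of \cite{MNS}, but none of its
results.

Several ingredients are known. Contiguity, and maps to a nerve given by distance
functions, are classical. Brodskiy and Dydak \cite[Section 2]{BD} study finite
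covers for which the sum of the distance functions is proper, and partitions of
unity are related to cones over simplices in \cite{CDSV}. Radial contraction of
cones is used by Higson and Roe \cite{HR}. As in \cite{MNS}, we obtain the radial
map from a slice at fixed height, and we regard homotopies as maps on the cone
over a larger cube. The contribution of this note is the homotopy
\eqref{eq:F}, which takes the place of the triangulations, the three homotopies
and the padding.

\smallskip
We begin by fixing notation for the cones which occur as domains, and
coordinates for those which occur as targets.

\subsection{Cones and coarse maps}

All finite dimensional spaces carry the maximum norm; the choice of norm affects
neither coarse nor Lipschitz maps. We put $\dist(z,\emptyset)=\infty$. The cone
over $Y\subset\R^N$ is
\[
  c(Y)=\{[y,h] \mid y\in Y,\ h\ge 0\}\subset\R^{N+1},
  \qquad\text{where } [y,h]:=(hy,h),
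\]
with the subspace metric. We call $h$ the \emph{height}. A map $u$ between bases
has the \emph{radial} extension $c(u)[y,h]=[u(y),h]$.

Let $Q=[0,1]^n$ with $n\ge 0$. Then $c(Q)$ is convex. For $z=[x,h]$ and
$z'=[x',h']$ in $c(Q)$ we have $|z|=h$, and the identity
$hx-h'x'=h(x-x')+(h-h')x'$ gives
\begin{equation}\label{eq:cone}
  \begin{gathered}
  |h-h'|\le |z-z'|,\qquad h|x-x'|\le 2|z-z'|,\\
  |z-z'|\le h|x-x'|+|h-h'|.
  \end{gathered}
\end{equation}

A map of metric spaces is \emph{controlled} if, for every $r$, it sends pairs of
points at distance at most $r$ to pairs at uniformly bounded distance. It is
\emph{proper} if preimages of bounded sets are bounded, and \emph{coarse} if it
is controlled and proper. Continuity is not required. Cutting segments into
pieces of length at most $1$, we see that a map $f$ from a convex set to a normed
space is controlled if and only if there is $L\ge 1$ with
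\begin{equation}\label{eq:L}
  |f(z)-f(z')|\le L|z-z'|+L\qquad\text{for all } z,z'.
\end{equation}

\subsection{Simplicial complexes}

Let $X$ be a finite simplicial complex, PL-embedded in $\R^N$, with a subcomplex
$X_0$ and a vertex $x_0\in X_0$. The \emph{base ray} is $i_0(h)=[x_0,h]$. After a
subdivision we may assume that the simplices of $X$ are affine simplices in
$\R^N$. Let $V$ be the set of vertices, and let $O\subset[0,\infty)^V$ consist of
the vectors whose support lies in the vertex set of some simplex of $X$.

\begin{lemma}\label{lem:coordinates}
  The linear map $\Lambda(y)=\sum_{v\in V}y_v\,(v,1)$ restricts to a bilipschitz
  homeomorphism $O\to c(X)$.
\end{lemma}

\begin{proof}
  It is bijective by the existence and uniqueness of barycentric coordinates, and
  Lipschitz by linearity. The set $\{y-y'\mid y,y'\in O\}$ is a finite union of
  closed cones, each given by sign conditions on the coordinates. By injectivity,
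  $\Lambda$ vanishes on this set only at $0$. So $|\Lambda|$ has a positive
  minimum on its unit vectors, which says that the inverse is Lipschitz.
\end{proof}

From now on we identify $c(X)$ with $O$, and $X$ with the vectors in $O$ of
coordinate sum $1$. If $e$ is the basis vector belonging to $x_0$, then
$i_0(h)=he$. For $u\colon Q\to X$ we have $c(u)[x,h]=hu(x)$.

For $y,y'\in[0,\infty)^V$ write $y'\prec y$ if the support of $y'$ is contained
in that of $y$. For maps this notation is understood pointwise. We will
repeatedly use the following evident fact:
\begin{equation}\label{eq:support}
  \text{if $y'\prec y$ and $y$ lies in $c(X)$, $c(X_0)$ or $c(\{x_0\})$, then so
  does $y'$.}
\end{equation}

\section{Coarse Homotopy}

Given a coarse map $p\colon c(Q)\to[0,\infty)$, put
\[
  I_pc(Q)=\{(z,t)\in c(Q)\times\R \mid 0\le t\le p(z)+1\}.
\]
A \emph{coarse homotopy} from $f$ to $g$ is a coarse map
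$H\colon I_pc(Q)\to c(X)$, for some such $p$, with $H(z,0)=f(z)$ and
$H(z,p(z)+1)=g(z)$.

\begin{definition}
  Fix arbitrary subsets $B\subset A\subset Q$. A map $u\colon Q\to X$ is
  \emph{admissible} if $u(A)\subset X_0$ and $u(B)\subset\{x_0\}$. A map
  $f\colon c(Q)\to c(X)$ is \emph{admissible} if
  \[
    f[x,h]\in c(X_0)\ \text{ for } x\in A,\qquad
    f[x,h]=he\ \text{ for } x\in B.
  \]
  A homotopy or coarse homotopy is admissible if it satisfies the respective
  conditions at all times. We write $f\simeq g$ if there is an admissible coarse
  homotopy from $f$ to $g$.
\end{definition}

For $n\ge 1$, $A=\partial Q$ and $B=\{x\in\partial Q\mid x_n>0\}$, the classes of
admissible continuous maps form $\pi_n(X,X_0,x_0)$, and the classes of admissible
coarse maps form $\pi_n^{\coarse}(c(X),c(X_0),i_0)$. The choice $A=B=\partial Q$
gives the absolute groups, and $n=0$ with $A=B=\emptyset$ gives $\pi_0$ and
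$\pi_0^{\coarse}$. Where there is a product, it is concatenation in the
coordinate $x_1$.

We always equip the cube $Q\times[0,1]$ with the subsets $A\times[0,1]$ and
$B\times[0,1]$, so that everything proved for $Q$ applies to it too. Points of
its cone are written $w=[x,\tau,h]$, or $w=(z,t)$ with $z=[x,h]$ and $t=\tau h$.

An admissible coarse map need only be specified at heights $h\ge R$, for some
$R$. We tacitly extend it by $he$ at lower heights, and it remains admissible and
coarse.

\begin{lemma}\label{lem:cylinder}
  Let $f,g\colon c(Q)\to c(X)$ be admissible coarse maps. Then $f\simeq g$ if and
  only if there is an admissible coarse map $F\colon c(Q\times[0,1])\to c(X)$
  such that, for all large $h$,
  \[
    F[x,0,h]=f[x,h],\qquad F[x,1,h]=g[x,h].
  \]
  Moreover, $\simeq$ is an equivalence relation.
\end{lemma}

\begin{proof}
  Let $H$ be a homotopy on $I_pc(Q)$. By \eqref{eq:L} there is $C$ with
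  $p(z)+1\le Ch$ for $h\ge1$, and we take $F(z,t)=H(z,\min\{Ct,p(z)+1\})$.
  Conversely, given $F$, take $p(z)=h$ and $H(z,t)=F(z,\min\{t,h\})$. The ends of
  $H$ differ from $f$ and $g$ only on a bounded set, where we reset them. In both
  directions we have composed with a coarse map which preserves $z$, so the
  result is coarse and admissible.

  Reflexivity follows from $F(z,t)=f(z)$, and symmetry from $t\mapsto h-t$. For
  transitivity, use $F(z,2t)$ for $t\le h/2$ and $F'(z,2t-h)$ for $t\ge h/2$.
  These agree on the wall $t=h/2$ at large heights. A segment from one half to
  the other meets the wall, so the glued map satisfies an inequality of the form
  \eqref{eq:L}. It is proper because both halves are.
\end{proof}

\begin{definition}
  Admissible coarse maps $f,g$ are \emph{contiguous} if, for each $z=[x,h]$ of
  large height, there is $y\in c(X)$ with $f(z)\prec y$ and $g(z)\prec y$, where
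  we require $y\in c(X_0)$ if $x\in A$.
\end{definition}

\begin{lemma}\label{lem:contiguous}
  If $f$ and $g$ are contiguous, then $f\simeq g$.
\end{lemma}

\begin{proof}
  For large $h$ put $F[x,\tau,h]=(1-\tau)f(z)+\tau g(z)$, where $z=[x,h]$. By
  \eqref{eq:support}, this is an admissible map to $c(X)$. As all coordinates are
  non-negative, $|F(w)|\ge\frac12\min\{|f(z)|,|g(z)|\}$, so $F$ is proper. By
  \eqref{eq:L} there is $C$ with $|f(z)-g(z)|\le Ch$ for $h\ge1$. Hence
  \[
    |F(w)-F(w')|\le |f(z)-f(z')|+|g(z)-g(z')|+Ch|\tau-\tau'|.
  \]
  Since $|z-z'|\le|w-w'|$, and $h|\tau-\tau'|\le 2|w-w'|$ by \eqref{eq:cone}, the
  map $F$ is controlled. Now apply Lemma \ref{lem:cylinder}.
\end{proof}

\section{Metric Cones}

This section passes from Lipschitz maps of the base to coarse maps of the cone,
and back.

\begin{lemma}\label{lem:radial}
  If $u\colon Q\to X$ is admissible and Lipschitz, then $c(u)$ is admissible and
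  coarse. If $u,u'$ are joined by an admissible Lipschitz homotopy, then
  $c(u)\simeq c(u')$.
\end{lemma}

\begin{proof}
  Let $K$ be a Lipschitz constant for $u$. By \eqref{eq:cone},
  \[
    |hu(x)-h'u(x')|\le Kh|x-x'|+|h-h'|\le(2K+1)|z-z'|.
  \]
  Properness follows from $|hu(x)|\ge h/\#V$, and admissibility is clear. For the
  second claim, apply the first to the homotopy and use Lemma
  \ref{lem:cylinder}.
\end{proof}

\begin{lemma}\label{lem:lipschitz}
  Let $\phi\colon Q\to c(X)$ be either
  \begin{enumerate}
  \item an admissible continuous map $Q\to X$, or
  \item the slice $\phi(x)=f[x,R]$ of an admissible coarse map $f$ at a
    sufficiently large height $R$.
  \end{enumerate}
  Then there is an admissible Lipschitz map $u\colon Q\to X$ with $u\prec\phi$.
\end{lemma}

\begin{proof}
  Each $x\in Q$ has a neighbourhood on which some coordinate $\phi_v$ is
  positive. In the first case this is continuity. In the second, take $L$ as in
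  \eqref{eq:L}. By properness, $|\phi|>2L$ if $R$ is large. The largest
  coordinate of $\phi(x)$ then stays positive at all $x'$ with $R|x-x'|\le1$.

  Therefore the $1$-Lipschitz functions
  $d_v(x)=\min\{1,\dist(x,\phi_v^{-1}(0))\}$ have a positive sum, which is
  bounded away from $0$ by compactness. The map
  $u=(d_v)_{v\in V}/\sum_v d_v$ is thus Lipschitz, and $u\prec\phi$. By
  \eqref{eq:support} it takes values in $X$ and is admissible.
\end{proof}

\section{Homotopy groups of cones}

It remains to deform an arbitrary coarse map to a radial one. We use distances to
zero sets again, this time on the cone over $Q\times[0,1]$.

\begin{proposition}\label{prop:radial}
  For every admissible coarse map $f\colon c(Q)\to c(X)$ there is an admissible
  Lipschitz map $u\colon Q\to X$ with $f\simeq c(u)$.
\end{proposition}

\begin{proof}
  Take $L\ge1$ as in \eqref{eq:L}. Choose $R>2L$ so large that $|f|>2L$ at all
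  heights $h\ge R$, and that Lemma \ref{lem:lipschitz} gives an admissible
  Lipschitz map $u$ with $u(x)\prec f[x,R]$ for all $x$.

  Let $W$ be the part of $c(Q\times[0,1])$ of height at least $R$. Define
  \[
    q\colon W\to c(Q),\qquad q[x,\tau,h]=[x,s],\quad\text{where }
    s=\max\{R,\tau^2h\}.
  \]
  Note that $R\le s\le h$. For $v\in V$ let
  $Z_v=\{w\in W\mid f_v(q(w))=0\}$, and define $F=(F_v)_{v\in V}$ on $W$ by
  \begin{equation}\label{eq:F}
    F_v(w)=\min\{h,\ 4L\dist(w,Z_v)\}.
  \end{equation}
  The map $F$ is $4L$-Lipschitz, and $F\prec f\circ q$. By \eqref{eq:support} it
  takes values in $c(X)$, in $c(X_0)$ when $x\in A$, and in $c(\{x_0\})$ when
  $x\in B$.

  \smallskip
  \emph{The map $F$ is admissible.} We must show that $F_{x_0}(w)=h$ for
  $w=[x,\tau,h]$ with $x\in B$. Let $w'\in Z_{x_0}$, with $q(w')=[x',s']$. Then
  $f_{x_0}[x,s']=s'$ and $f_{x_0}[x',s']=0$, so \eqref{eq:L} gives
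  \[
    s'\le Ls'|x-x'|+L.
  \]
  Since $s'>2L$, we get $|x-x'|\ge1/(2L)$. By \eqref{eq:cone},
  $4L|w-w'|\ge 2Lh|x-x'|\ge h$, as required.

  \smallskip
  \emph{The map $F$ is proper.} Let $w=[x,\tau,h]$ and $w'=[x',\tau',h']$ be
  points of $W$ with $|w-w'|\le r$. By \eqref{eq:cone} we have $|h-h'|\le r$,
  $h|x-x'|\le2r$ and $h|\tau-\tau'|\le2r$. Hence
  \[
    |s-s'|\le|\tau^2h-\tau'^2h'|
    \le(\tau+\tau')\,h|\tau-\tau'|+\tau'^2|h-h'|\le3r(\tau+\tau'),
  \]
  and so
  \begin{equation}\label{eq:slow}
    |q(w)-q(w')|\le s|x-x'|+|s-s'|
    \le r\Bigl(\frac{2s}{h}+3\tau+3\tau'\Bigr)\le 8r.
  \end{equation}

  Suppose that $F$ is not proper. Then there are $r>0$ and points
  $w_k=[x_k,\tau_k,h_k]$ with $h_k\to\infty$ and $|F(w_k)|<r\le h_k$. By
  \eqref{eq:F}, every $Z_v$ contains a point within distance $r$ of $w_k$. Pick
  such a point $w_k'$ for the vertex $v$ at which $f(q(w_k))$ has its largest
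  coordinate. This coordinate vanishes at $q(w_k')$, so
  \begin{equation}\label{eq:gap}
    2L<|f(q(w_k))|\le L|q(w_k)-q(w_k')|+L.
  \end{equation}
  The right hand side is bounded by \eqref{eq:slow}. As $f$ is proper, the
  heights $s_k$ of the points $q(w_k)$ are bounded. It follows that
  $\tau_k^2\le s_k/h_k\to0$ and $\tau_k'\le\tau_k+2r/h_k\to0$. Now
  \eqref{eq:slow} shows that $|q(w_k)-q(w_k')|\to0$, which contradicts
  \eqref{eq:gap}.

  \smallskip
  \emph{The ends of $F$.} The maps $g[x,h]=F[x,0,h]$ and $g'[x,h]=F[x,1,h]$ are
  admissible and coarse, and $g\simeq g'$ by Lemma \ref{lem:cylinder}. For
  $h\ge R$ we have
  \[
    g'[x,h]\prec f[x,h],\qquad g[x,h]\prec f[x,R],\qquad
    c(u)[x,h]\prec f[x,R].
  \]
  So $g'$ is contiguous to $f$, and $g$ is contiguous to $c(u)$. Lemma
  \ref{lem:contiguous} gives $f\simeq g'\simeq g\simeq c(u)$.
\end{proof}

\begin{remark}
  The square in the definition of $s$ makes $q$ contract strongly at points far
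  out whose image has bounded height. The choice $s=\max\{R,\tau h\}$ would fail.
  For example, let $n=0$ and suppose that every coordinate of $f$ vanishes at
  some height in $[R,S]$. Every $Z_v$ would then come within distance $S$ of each
  point with $\tau=0$ and $h\ge S$, so $F$ would not be proper.
\end{remark}

The theorem now follows quickly.

\begin{theorem}[Mitchener--Norouzizadeh--Schick]\label{theo:main}
  Let $X$ be a finite simplicial complex, PL-embedded in $\R^N$, let $X_0$ be a
  subcomplex and $x_0$ a vertex of $X_0$, and put $i_0(h)=(hx_0,h)$. For every
  $n\ge1$, the rule $[u]\mapsto[c(u)]$ on Lipschitz representatives is a well
  defined bijection
  \[
    \Psi\colon\pi_n(X,X_0,x_0)\to\pi_n^{\coarse}(c(X),c(X_0),i_0).
  \]
  It preserves the distinguished element, and is a group isomorphism for
  $n\ge2$. Likewise, $\Psi\colon\pi_n(X,x_0)\to\pi_n^{\coarse}(c(X),i_0)$ is a
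  bijection for $n=0$ and a group isomorphism for $n\ge1$.
\end{theorem}

\begin{proof}
  We prove bijectivity for arbitrary $B\subset A\subset Q$, which covers all
  cases at once.

  If $u,u'\colon Q\to X$ are admissible and continuous with $u'\prec u$, then
  $(1-\tau)u+\tau u'$ is an admissible homotopy by \eqref{eq:support}. It is
  Lipschitz if $u$ and $u'$ are. In particular, by Lemma \ref{lem:lipschitz},
  every homotopy class has a Lipschitz representative.

  Next we claim that, for admissible Lipschitz maps $u$ and $u'$, the following
  are equivalent:
  \begin{enumerate}
  \item[(a)] there is an admissible Lipschitz homotopy from $u$ to $u'$;
  \item[(b)] there is an admissible continuous homotopy from $u$ to $u'$;
  \item[(c)] $c(u)\simeq c(u')$.
  \end{enumerate}
  Clearly (a) implies (b), and (a) implies (c) by Lemma \ref{lem:radial}. Given
  (b), let $\phi$ be the homotopy. Given (c), let $\phi(x,\tau)=F[x,\tau,R]$,
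  with $F$ as in Lemma \ref{lem:cylinder} and $R$ large. In either case the two
  ends of $\phi$ are positive multiples of $u$ and $u'$. Lemma
  \ref{lem:lipschitz} for the cube $Q\times[0,1]$ therefore gives an admissible
  Lipschitz homotopy $U$ with $U(\cdot,0)\prec u$ and $U(\cdot,1)\prec u'$.
  Attaching straight line homotopies at both ends of $U$ yields (a).

  Thus $\Psi$ is well defined and injective. It is surjective by Proposition
  \ref{prop:radial}. Finally, the cone of the constant map $x_0$ is
  $[x,h]\mapsto i_0(h)$, which represents the distinguished element. The
  concatenation $u*u'$ of Lipschitz representatives is Lipschitz, and
  $c(u*u')=c(u)*c(u')$. Hence $\Psi$ preserves products.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BD}
N.~Brodskiy and J.~Dydak,
\emph{Coarse dimensions and partitions of unity},
arXiv:math/0506547.

\bibitem{CDSV}
M.~Cencelj, J.~Dydak, J.~Smrekar and A.~Vavpeti\v{c},
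\emph{Sublinear Higson corona and Lipschitz extensions},
arXiv:math/0608686.

\bibitem{HR}
N.~Higson and J.~Roe,
\emph{On the coarse Baum--Connes conjecture},
in: Novikov conjectures, index theorems and rigidity, Vol.~2,
London Math. Soc. Lecture Note Ser. 227, Cambridge Univ. Press, 1995, 227--254.

\bibitem{Lange}
F.~Lange,
\emph{Coarse homotopy theory and shape theory},
doctoral thesis, Universit\"at Greifswald, 2026, arXiv:2606.14212.

\bibitem{MNS}
P.~D.~Mitchener, B.~Norouzizadeh and T.~Schick,
\emph{Coarse homotopy groups},
Math. Nachr. \textbf{293} (2020), no.~8, 1515--1533.
Numbering as in arXiv:1811.10096.

\bibitem{Norouzizadeh}
B.~Norouzizadeh,
\emph{Some aspects on coarse homotopy theory},
doctoral thesis, Universit\"at G\"ottingen.

\bibitem{Weighill}
T.~Weighill,
\emph{Lifting coarse homotopies},
arXiv:1903.06084.

\end{thebibliography}

\end{document}
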